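\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{\bfseries Beta-star polytopes and\\ hyperbolic Voronoi percolation at small intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
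\maketitle

\begin{abstract}\noindent
Let $p_c(\lambda)$ be the critical probability for percolation on the Poisson-Voronoi tessellation of intensity $\lambda$ in the $d$-dimensional hyperbolic space, and let $D(\lambda)$ be the expected number of facets of the typical cell. Hansen and M\"uller proved for $d=2$ that $p_c(\lambda)D(\lambda)\to1$ as $\lambda\downarrow0$, and conjectured the same in every dimension. We prove their conjecture and find the next term: for all $d\ge2$,
$$
1/p_c(\lambda)=D(\lambda)+a_db_d\log(1/\lambda)+O(1)
$$
with explicit positive constants $a_d$ and $b_d$. In particular, $p_c(\lambda)<1/D(\lambda)$ for small $\lambda$. The second term is new also in the plane, where $p_c(\lambda)=\frac\pi3\lambda-\frac83\lambda^2\log(1/\lambda)+O(\lambda^2)$. The proof builds on the duality between hyperbolic Voronoi cells and beta-star polytopes due to Godland, Kabluchko and Th\"ale, which reduces the correlation of two Delaunay edges to a computation with spherical caps.
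\end{abstract}

\tableofcontents

\section{Introduction}

Voronoi percolation can be set up on any Riemannian manifold, without the choice of a lattice. In a Euclidean space the intensity of the underlying Poisson process can be scaled away, and in the plane the critical probability equals $1/2$~\cite{BR}. A hyperbolic space has no dilations, so the critical probability becomes a function of the intensity. The study of this function was begun by Benjamini and Schramm~\cite{BS}. For large intensities it is known to converge to the Euclidean value~\cite{BDRS,HMlarge}.

\medskip
The present paper deals with small intensities, where the cells are large and curvature dominates. Throughout, $\HH^d$ is the hyperbolic space of curvature $-1$ and dimension $d\ge2$, and $o\in\HH^d$ is a fixed origin.

\paragraph{Voronoi percolation in the hyperbolic space.}
Let $\eta$ be a Poisson process on $\HH^d$ whose intensity measure $\mu$ is $\lambda>0$ times the hyperbolic volume. Each point of $\eta$, together with its Voronoi cell, is independently coloured black with probability $p$ and white otherwise. The \textit{critical probability} is
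$$
p_c(\lambda):=\inf\{p:\PP[\text{the union of the black cells has an unbounded component}]>0\}.
$$
Two points of a configuration are \textit{adjacent} if their cells meet, that is, if they lie on the boundary of an open ball containing no point of the configuration. The cell of $o$ in $\eta^o:=\eta\cup\{o\}$ is the \textit{typical cell}. We write $N$ for the number of points adjacent to $o$ in $\eta^o$, and $D=D(\lambda):=\EE N$. Almost surely, $N$ is the number of facets of the typical cell.

\paragraph{The conjecture of Hansen and M\"uller.}
Answering a question from~\cite{BS}, Hansen and M\"uller~\cite{HM} proved that $p_c(\lambda)=(1+o(1))\pi\lambda/3$ as $\lambda\downarrow0$ if $d=2$. In this case $D(\lambda)=6+3/(\pi\lambda)$ by a result of Isokawa~\cite{Isokawa}, so their theorem says that
\begin{equation}\label{eq:conj}
\lim_{\lambda\downarrow0}p_c(\lambda)D(\lambda)=1.
\end{equation}
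They conjectured that~\eqref{eq:conj} holds in every dimension \cite[Conjecture~63 in the arXiv version]{HM}. To our knowledge this has remained open for all $d\ge3$, and no further term of the expansion has been found in any dimension.

\paragraph{Beta$^*$ polytopes.}
To a point $w$ at distance $t>0$ from $o$ in the direction $u\in\mathbb S^{d-1}$ assign the point
\begin{equation}\label{eq:star}
w^*:=u\coth(t/2)\in\RR^d,
\end{equation}
which lies outside the unit ball. Godland, Kabluchko and Th\"ale~\cite{GKT} showed that, in the Klein model, the typical cell is the convex dual of the convex hull of the points $w^*$, $w\in\eta$. This convex hull is one of their beta$^*$ polytopes, and they computed its expected $f$-vector.

We apply the map~\eqref{eq:star} at every vertex of a percolation cluster. A point $w$ is then represented by the cap of the unit sphere that is visible from $w^*$. It certainly destroys the edge from $o$ to $y$ if its cap contains the cap of $y$ in its interior, and it has no influence on this edge if the two caps are disjoint. For small $\lambda$ the cap of a typical neighbour is tiny, so these two conditions are almost complementary. This determines the correlation of two edges at a common vertex with high accuracy. All other correlations turn out to be of lower order.

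\paragraph{Summary of the main results.}
For every $d\ge2$ we obtain the following as $\lambda\downarrow0$.
\begin{itemize}
\item[(a)] We determine $1/p_c(\lambda)$ up to a bounded error; see Theorem~\ref{thm:main}.
\item[(b)] We deduce~\eqref{eq:conj} with the exact rate $\lambda\log(1/\lambda)$, and find that the limit is approached from below; see Corollary~\ref{cor:conj}. Small dimensions are listed in Corollary~\ref{cor:small}.
\item[(c)] We find the asymptotics of the variance of $N$; see Theorem~\ref{thm:degree}. This identifies $1/p_c(\lambda)$, up to a bounded error, with the size-biased mean degree; see Corollary~\ref{cor:biased}.
\end{itemize}

\paragraph{Related work.}
The tessellation itself has a non-trivial limit as $\lambda\downarrow0$, the ideal Poisson-Voronoi tessellation~\cite{IPVT}. The threshold for uniqueness of the unbounded cluster in dimensions $d\ge3$ is studied by Irlbeck and M\"uller~\cite{IM}. Our general plan, to count paths below the critical point and to explore a cluster above it, is the one followed for $d=2$ in~\cite{HM}, but we use no result of that paper. Two further ingredients are classical. One is the contraction of the kernel $e^{-(d-1)\dist(x,y)/2}$ under spherical averaging, which is familiar from the theory of spherical functions. The other is the Markov property of Voronoi flowers and other stopping sets; see~\cite{Zuyev}. We prove both in the form needed.

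\paragraph{Structure of the paper.}
Section~\ref{sec:results} contains the main results and Section~\ref{sec:special} their consequences. The geometric estimates are developed in Section~\ref{sec:caps}, and Sections~\ref{sec:degree}--\ref{sec:super} use them to prove the theorems.

\paragraph{Notation.}
The unit ball of $\RR^n$ has volume $\kappa_n=\pi^{n/2}/\Gamma(\frac n2+1)$ and surface area $\omega_n=n\kappa_n$. The uniform probability measure on $\mathbb S^{d-1}$ is $\sigma$, and $\dist$ is the hyperbolic distance. We abbreviate
$$
\rho:=d-1,\qquad L:=\log(1/\lambda).
$$
The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from one occurrence to the next, also in the expression $L^C$. The same applies to the constants implied by $O(\cdot)$. In all proofs $\lambda$ is sufficiently small in terms of $d$. We use the multivariate Mecke formula and the Harris-FKG inequality for Poisson processes \cite[Theorems~4.4 and~20.4]{LP}.

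\section{Statement of the main results}\label{sec:results}

\subsection{The degree of the typical cell}

We first record what is needed from~\cite{GKT}. Put $g_n:=\Gamma(\frac{n+1}2)/(\sqrt\pi\,\Gamma(\frac n2))$, and let $V(t)$ be the volume of a hyperbolic ball of radius $t$. For $2\le m\le d$ take $m$ independent points in $\RR^{m-1}$ with density proportional to $(1+\|z\|^2)^{-(d+m-1)/2}$. Let $\JJ_{d,m}>0$ be the expected sum of the solid angles at the vertices of the simplex which they span, the full angle being $1$. Set $\JJ_{d,1}:=1$.

\begin{theorem}[Godland, Kabluchko and Th\"ale]\label{thm:GKT}
Almost surely, the convex hull of $\{w^*:w\in\eta\}$ is a polytope with the closed unit ball in its interior, and its convex dual is the typical cell in the Klein model. Its expected number of vertices is
\begin{equation}\label{eq:D}
D(\lambda)=2\sum_{\substack{1\le m\le d\\ d-m\text{ even}}}\frac{\JJ_{d,m}\,g_{dm}}{m!}\Big(\frac{\omega_d\lambda}{g_d}\Big)^m\int_0^\infty(\sinh t)^{dm-1}e^{-\lambda V(t)}\,\dint t .
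\end{equation}
\end{theorem}

This combines Theorems~2.4, 3.10 and~3.11 and Remark~2.11 of~\cite{GKT}. Our results involve the constants
\begin{equation}\label{eq:constants}
a_d:=\frac{2(d-1)^d\,g_{d^2}\,\JJ_{d,d}}{\omega_d\,g_d^{\,d}},\qquad
b_d:=\frac{2^d\kappa_{d-1}^2}{(d-1)\,\omega_d}.
\end{equation}

\begin{theorem}[Mean and variance of the degree]\label{thm:degree}
Let $d\ge2$. As $\lambda\downarrow0$,
$$
D(\lambda)=\frac{a_d}\lambda\Big(1+O\big(\lambda^{1/(d-1)}\big)\Big),\qquad
\Var N=\frac{a_d^2b_d}{\lambda}\log\frac1\lambda+O\Big(\frac1\lambda\Big).
$$
\end{theorem}

The first formula is a routine consequence of~\eqref{eq:D}.

\subsection{The critical probability}

\begin{theorem}[Critical probability at small intensities]\label{thm:main}
Let $d\ge2$. As $\lambda\downarrow0$,
$$
\frac1{p_c(\lambda)}=D(\lambda)+a_db_d\log\frac1\lambda+O(1).
$$
\end{theorem}

Colour $o$ black, and let $\cC$ be the set of points of $\eta^o$ that are joined to $o$ by a path of adjacent black points. The cells are almost surely compact and form a locally finite family. Hence an unbounded black component is the same as an infinite connected set of black points, and the Mecke formula gives $p_c(\lambda)=\inf\{p:\PP[|\cC|=\infty]>0\}$. The role of a branching number will be played by
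$$
\Lambda:=D(\lambda)\,(1+b_d\lambda L).
$$

\begin{theorem}[The two phases]\label{thm:phases}
For every $d\ge2$ there are $C_*,\lambda_0>0$ such that the following holds for $0<\lambda<\lambda_0$.
\begin{itemize}
\item[(i)] If $p\Lambda\le1-C_*\lambda$, then $\EE|\cC|\le6/(1-p\Lambda)$.
\item[(ii)] If $p\Lambda\ge1+C_*\lambda$, then $\PP[|\cC|=\infty]>0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:phases} gives $1/p_c=\Lambda+O(\lambda\Lambda)$. By Theorem~\ref{thm:degree}, $\lambda\Lambda$ is bounded and $\Lambda=D+a_db_dL+o(1)$.
\end{proof}

\section{Applications and special cases}\label{sec:special}

The corollaries of this section follow by combining Theorems~\ref{thm:degree} and~\ref{thm:main}.

\begin{corollary}[The conjecture of Hansen and M\"uller]\label{cor:conj}
For every $d\ge2$, as $\lambda\downarrow0$,
$$
p_c(\lambda)D(\lambda)=1-b_d\,\lambda\log\frac1\lambda+O(\lambda).
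$$
In particular, \eqref{eq:conj} holds, $p_c(\lambda)/\lambda\to1/a_d$, and $p_c(\lambda)<1/D(\lambda)$ for all sufficiently small $\lambda$.
\end{corollary}

On a regular graph the critical probability always exceeds the reciprocal of the degree. The opposite inequality here is caused by the fluctuations of $N$. The next statement makes this precise; it is an analogue of the criterion of Molloy and Reed~\cite{MR} for random graphs with given degrees.

\begin{corollary}[Size-biased degree]\label{cor:biased}
For every $d\ge2$ we have $1/p_c(\lambda)=\EE N^2/\EE N+O(1)$ as $\lambda\downarrow0$.
\end{corollary}

The angle sums of a segment and of a triangle are $\JJ_{2,2}=1$ and $\JJ_{3,3}=1/2$, and $\JJ_{4,4}=27/143$ by \cite[Section~9.1]{GKT}. Thus $(a_d,b_d)$ equals $(\frac3\pi,\frac8\pi)$, $(\frac{32\pi}{35},\pi)$ and $(\frac{1215}{16\pi^2},\frac{128}{27})$ for $d=2,3,4$.

\begin{corollary}[Small dimensions]\label{cor:small}
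Let $\lambda\downarrow0$.
\begin{itemize}
\item[(i)] For $d=2$,
$$
p_c(\lambda)=\frac\pi3\lambda-\frac83\lambda^2\log\frac1\lambda+O(\lambda^2).
$$
\item[(ii)] For $d=3$,
$$
p_c(\lambda)\sim\frac{35}{32\pi}\lambda,\qquad\frac1{p_c(\lambda)}=D(\lambda)+\frac{32\pi^2}{35}\log\frac1\lambda+O(1).
$$
\item[(iii)] For $d=4$,
$$
p_c(\lambda)\sim\frac{16\pi^2}{1215}\lambda,\qquad\frac1{p_c(\lambda)}=D(\lambda)+\frac{360}{\pi^2}\log\frac1\lambda+O(1).
$$
\end{itemize}
\end{corollary}

\section{Properties of caps and edges}\label{sec:caps}

\subsection{Scales}

Define $r$ and $R$ by $e^{\rho r}=1/\lambda$ and $e^{\rho R}=L^2/\lambda$. A ball of radius $r$ has $\mu$-measure of order one, and most edges have length $2r+O(1)$. Let $B_x$ be the closed ball of radius $2R$ around $x$, and put
$$
\psi(x,y):=e^{-\rho\dist(x,y)/2},\qquad v(x,y):=\frac\lambda{\psi(x,y)},\qquad h(x,y):=1+\frac1{v(x,y)}.
$$
Note that $\lambda h=\lambda+\psi$, and that $y\in B_x$ if and only if $v(x,y)\le L^2$. We have $V(t)\le Ce^{\rho t}$ for $t\geq 0$ and $V(t)\ge ce^{\rho t}$ for $t\ge1$. In polar coordinates the volume element is $\omega_d\sinh^\rho t\,\dint t\,\sigma(\dint u)$. Hence, for measurable $f\ge0$,
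\begin{equation}\label{eq:polar}
\int f(v(x,y))\,\mu(\dint y)\le\frac C\lambda\int_\lambda^\infty f(s)\,s\,\dint s,
\qquad\text{and so}\qquad
\int_{B_x}h(x,y)\,\mu(\dint y)\le\frac{CL^4}\lambda .
\end{equation}
We also fix a maximal set $\cN\subset\HH^d$ with mutual distances at least $1$. Every point is within distance $1$ of $\cN$, and a ball of radius $t$ contains at most $Ce^{\rho t}$ points of $\cN$.

\subsection{Balls through a point}

Fix $x\in\HH^d$ and identify the directions at $x$ with $\mathbb S^{d-1}$. For $w\ne x$ let $u_w$ be the direction of $w$, and let $\angle_x(w,y)$ be the angle between $u_w$ and $u_y$. As in~\eqref{eq:star} put $w^*:=u_w\coth(\dist(x,w)/2)$. The Klein coordinate of a point $q\ne x$ is $\hat q:=u_q\tanh\dist(x,q)$. The law of cosines and the identity $(\cosh t-1)/\sinh t=\tanh(t/2)$ give
\begin{equation}\label{eq:dict}
\dist(q,w)\le\dist(q,x)\quad\Longleftrightarrow\quad\langle\hat q,w^*\rangle\ge1,
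\end{equation}
with equality on one side exactly when there is equality on the other. This is the duality of~\cite{GKT}. It shows that $y\in\eta$ is adjacent to $o$ if and only if $y^*$ lies on the boundary of the polytope in Theorem~\ref{thm:GKT}. By general position, $y^*$ is then almost surely a vertex. So $N$ is indeed the number of vertices of this polytope.

A \textit{ball through $x$} is an open ball with $x$ on its boundary. To \textit{shrink} it means to move its centre along the geodesic towards $x$, keeping $x$ on the boundary. By~\eqref{eq:dict}, every point $w\ne x$ in the closure of the original ball lies on the boundary of exactly one ball of this nested family, and inside all larger ones.

The \textit{cap} of $w$ is $\{u\in\mathbb S^{d-1}:\langle u,w^*\rangle\ge1\}$. Its angular radius $\theta_x(w)\in(0,\pi/2)$ satisfies $\sin\theta_x(w)=1/\cosh(\dist(x,w)/2)$, whence
\begin{equation}\label{eq:theta}
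\theta_x(w)^\rho\le C\psi(x,w)=C\lambda/v(x,w).
\end{equation}
For $y\ne x$ define
\begin{align*}
S(x,y)&:=\{w\ne x:\angle_x(w,y)<\theta_x(w)-\theta_x(y)\},\\
T(x,y)&:=\{w\ne x:\angle_x(w,y)\le\theta_x(w)+\theta_x(y)\}.
\end{align*}
The relation $w\in T(x,y)$ says that the two caps meet, so it is symmetric in $w$ and $y$.

\begin{lemma}\label{lem:sandwich}
Let $y,w\ne x$.
\begin{itemize}
\item[(i)] Every ball through $x$ and $y$ contains $S(x,y)$.
\item[(ii)] If an open ball does not contain $x$, and its closure contains $y$ and $w$, then $w\in T(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be the centre of the ball. In (i) we have $\langle\hat q,y^*\rangle=1$, so $\hat q$ is a convex combination of boundary points $u$ of the cap of $y$. If $w\in S(x,y)$, all these points satisfy $\langle u,w^*\rangle>1$. Then $\langle\hat q,w^*\rangle>1$, which means that $w$ is in the ball. In (ii), \eqref{eq:dict} gives $\langle\hat q,y^*\rangle\ge1$ and $\langle\hat q,w^*\rangle\ge1$, so $u_q$ lies in both caps.
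\end{proof}

Under $\sigma$, the angle $\theta$ to a fixed direction has density at most $C\theta^{\rho-1}$. If $y$ and $\dist(x,w)$ are fixed and the direction of $w$ varies, \eqref{eq:theta} therefore yields
\begin{align}
\sigma\{u_w:w\in T(x,y)\}&\le C\lambda\big(v(x,w)^{-1}+v(x,y)^{-1}\big),\label{eq:T}\\
\sigma\{u_w:w\in T(x,y)\setminus S(x,y)\}&\le C\lambda\big(v(x,y)^{-1/\rho}\,v(x,w)^{-1+1/\rho}+v(x,y)^{-1}\big).\label{eq:TS}
\end{align}
For~\eqref{eq:TS} we used that $\angle_x(w,y)$ is confined to an interval of length $2\theta_x(y)$.

\subsection{Edge events}

A \textit{witness} for a pair $x\ne y$ is a ball through $x$ and $y$ of radius at most $R$. Let $E(x,y)$ be the set of configurations that have no point in at least one witness, and let $\varphi(x,y):=\PP[\eta\in E(x,y)]$. The event $E(x,y)$ is \textit{decreasing}, that is, preserved by the removal of points. It depends only on the points in the union $\Delta(x,y)$ of all witnesses, and by Lemma~\ref{lem:sandwich},
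\begin{equation}\label{eq:Delta}
\Delta(x,y)\subset B_x\cap B_y\cap T(x,y).
\end{equation}
There are no witnesses if $y\notin B_x$. Let $E_\infty$ and $\varphi_\infty$ be defined in the same way without the restriction on the radius. Both $\varphi$ and $\varphi_\infty$ are functions of the distance, and $D=\int\varphi_\infty(x,y)\,\mu(\dint y)$ by the Mecke formula.

\begin{lemma}\label{lem:tail}
There is $c_0=c_0(d)>0$ such that $\varphi\le\varphi_\infty\le Ce^{-4c_0v}$. Moreover,
\begin{equation}\label{eq:tail}
\int\sqrt{\varphi_\infty(x,y)}\,h(x,y)\,\mu(\dint y)\le\frac C\lambda,\qquad
\int\sqrt{\varphi_\infty(x,y)-\varphi(x,y)}\,\mu(\dint y)\le\lambda .
\end{equation}
In particular, $D-\lambda\le\int\varphi(x,y)\,\mu(\dint y)\le D$.
\end{lemma}

\begin{proof}
Let $\ell:=\dist(x,y)$. The first bound is trivial for $\ell<4$, so assume $\ell\ge4$. An empty ball through $x$ and $y$ has radius at least $\ell/2$, and the direction of its centre lies in the cap of $y$. Shrink it towards $x$ to radius $\ell/2$. The new centre is within distance $\theta_x(y)\sinh(\ell/2)\le\pi/2$ of the midpoint of $x$ and $y$. Hence one of at most $C$ fixed balls of radius $\ell/2-1$ with centres in $\cN$ is empty. Each of them has $\mu$-measure at least $c\,v(x,y)$. This proves the first bound and, by~\eqref{eq:polar}, the first part of~\eqref{eq:tail}.

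If $\eta\in E_\infty(x,y)\setminus E(x,y)$, shrinking produces an empty ball through $x$ of radius $t:=\max(R,\ell/2)$. Then one of at most $Ce^{\rho t}$ fixed balls of radius $t-1$ is empty. With $s:=\max(L^2,v(x,y))$ this gives $\varphi_\infty-\varphi\le C\lambda^{-1}se^{-cs}$. By~\eqref{eq:polar}, the second integral in~\eqref{eq:tail} is at most $C\lambda^{-3/2}e^{-cL^2}\le\lambda$.
\end{proof}

The next lemma describes the effect of deleting the points in a given region.

\begin{lemma}\label{lem:delete}
Let $A$ and $A'$ be Borel sets.
\begin{itemize}
\item[(i)] Let $E$ be a decreasing event that depends only on the points in a bounded Borel set $\Delta$. Then
$$
\PP[\eta\setminus(A\cup A')\in E]\le\PP[\eta\in E]\,e^{\mu(\Delta\cap A)}+\mu(\Delta\cap A').
$$
If an event $F$ depends only on the points in $A\cup A'$, then $\PP[\eta\in E\cap F]$ is at most $\PP[\eta\in F]$ times the right-hand side.
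\item[(ii)] If $A\subset S(x,y)$ and $\Pi$ is a finite set, then
$$
\PP[\Pi\cup(\eta\setminus A)\in E(x,y)]=e^{\mu(A)}\,\PP[\Pi\cup\eta\in E(x,y)].
$$
\end{itemize}
\end{lemma}

\begin{proof}
The left-hand side in (i) is at most $\PP[\eta\setminus A\in E]+\PP[\eta\cap\Delta\cap A'\ne\varnothing]$. By independence, $\PP[\eta\in E]\ge\PP[\eta\setminus A\in E]\,e^{-\mu(\Delta\cap A)}$. This gives the first claim. The second holds because $\eta\in E$ implies $\eta\setminus(A\cup A')\in E$, and the latter event is independent of $\{\eta\in F\}$. In (ii), Lemma~\ref{lem:sandwich}\,(i) shows that $\Pi\cup\eta\in E(x,y)$ if and only if $\eta\cap A=\varnothing$ and $\Pi\cup(\eta\setminus A)\in E(x,y)$. These two events are independent.
\end{proof}

The influence of distant parts of a cluster will be bounded in terms of $\psi$.

\begin{lemma}\label{lem:far}
For all $x,z\in\HH^d$,
\begin{align}
\int_{B_x}\psi(y,z)\,\mu(\dint y)&\le L^C\psi(x,z),\label{eq:I1}\\
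\int h(x,y)\,\mu(\Delta(x,y)\cap B_z)\,\mu(\dint y)&\le\lambda^{-1}L^C\psi(x,z),\label{eq:I2}\\
\mu(B_x\cap B_z)&\le\lambda^{-1}L^C\psi(x,z).\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
Put $s:=\dist(x,y)$, $t:=\dist(x,z)$ and $\theta:=\angle_x(y,z)$, with an arbitrary direction for $z$ if $z=x$. The law of cosines reads
$$
\cosh\dist(y,z)=\cos^2(\theta/2)\cosh(s-t)+\sin^2(\theta/2)\cosh(s+t).
$$
Together with $\dist(y,z)\ge t-s$ it gives $\psi(y,z)\le Ce^{-\rho s/2}\psi(x,z)\min(\theta^{-\rho},e^{\rho s})$. The $\sigma$-average of the minimum is at most $C(1+s)$. So the integral in~\eqref{eq:I1} is at most
$$
C\lambda\psi(x,z)\int_0^{2R}(1+s)e^{\rho s/2}\,\dint s\le CL^3\psi(x,z).
$$
Next let $w\in B_x$, so that $\psi(x,w)\ge\lambda/L^2$. By~\eqref{eq:T}, with the roles of $w$ and $y$ exchanged, and by~\eqref{eq:polar},
$$
\int_{B_x}h(x,y)\ind_{\{w\in T(x,y)\}}\,\mu(\dint y)\le\frac{CL^4}\lambda\psi(x,w)+C\int_\lambda^{L^2}\Big(1+\frac1s\Big)\dint s\le\frac{CL^4}\lambda\psi(x,w).
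$$
Integrating over $w\in B_x\cap B_z$ and using~\eqref{eq:Delta} and~\eqref{eq:I1} proves~\eqref{eq:I2}. Finally, \eqref{eq:I3} follows from~\eqref{eq:I1}, since $\psi(y,z)\ge\lambda/L^2$ for $y\in B_z$.
\end{proof}

For individual points nearby we need the finer kernel
$$
\chi(x,w):=\psi(x,w)\,e^{-c_0v(x,w)}\le\psi(x,w).
$$

\begin{lemma}\label{lem:near}
For every finite set $\Pi$ and all $x\ne z$,
\begin{align}
\int\big(\varphi(x,y)-\PP[\Pi\cup\eta\in E(x,y)]\big)\,\mu(\dint y)&\le\frac C\lambda\sum_{w\in\Pi\setminus\{x\}}\chi(x,w),\label{eq:obstacle}\\
\int_{T(x,z)\setminus S(x,z)}\chi(x,w)\,\mu(\dint w)&\le C\lambda h(x,z).\label{eq:shell}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\eta\in E(x,y)$ but $\Pi\cup\eta\notin E(x,y)$. Then a witness without points of $\eta$ contains some $w\in\Pi\setminus\{x\}$. It follows that $w\in T(x,y)$, and shrinking shows that $\eta\in E(x,w)$. So the integrand in~\eqref{eq:obstacle} is at most $\sum_w\ind_{\{y\in T(x,w)\}}\sqrt{\varphi(x,y)\varphi(x,w)}$. By~\eqref{eq:T} and Lemma~\ref{lem:tail}, the term belonging to $w$ has integral at most $C\sqrt{\varphi(x,w)}\,h(x,w)\le C\chi(x,w)/\lambda$.

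By~\eqref{eq:TS} and~\eqref{eq:polar}, the integral in~\eqref{eq:shell} is at most
\[
C\lambda\int_0^\infty\big(v(x,z)^{-1/\rho}s^{-1+1/\rho}+v(x,z)^{-1}\big)e^{-c_0s}\,\dint s\le C\lambda h(x,z).\qedhere
\]
\end{proof}

\subsection{Two edges at a common vertex}

We come to the computation which produces the constant $b_d$. For $y,z\ne x$ put
$$
\tau:=4\max\{\theta_x(y),\theta_x(z),e^{-r}\}.
$$
We call the triple $(y,x,z)$ \textit{wide} if $\angle_x(y,z)>\tau$, and \textit{narrow} otherwise. By~\eqref{eq:theta},
\begin{equation}\label{eq:tau}
\lambda\le\tau^\rho\le C\lambda\,h(x,y)\,h(x,z).
\end{equation}
Hence, for every measurable function $f(x,y)\ge0$ of the distance,
\begin{equation}\label{eq:narrow}
\int_{(y,x,z)\text{ narrow}}f(x,y)\,\mu(\dint y)\le C\lambda h(x,z)\int f(x,y)h(x,y)\,\mu(\dint y).
\end{equation}
For a wide triple let $M_-(y,x,z):=\mu(S(x,y)\cap S(x,z))$ and $M_+(y,x,z):=\mu(T(x,y)\cap T(x,z))$. For a narrow triple let $M_\pm:=0$.

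\begin{proposition}[Correlation of two edges]\label{prop:two}
We have $0\le M_-\le M_+\le C$, and for all $x\ne z$,
$$
\Lambda-Ch(x,z)\le\int\varphi(x,y)\,e^{M_\pm(y,x,z)}\,\mu(\dint y)\le\Lambda+C .
$$
\end{proposition}

\begin{proof}
\textit{Step 1: Caps that contain two given directions.}
We describe a point $w$ by $u_w$ and $s:=\theta_x(w)$. If $t=\dist(x,w)$, then $\sinh t=2\cos s/\sin^2s$ and $|\dint t|=2\,\dint s/\sin s$. Thus
$$
\mu(\dint w)=\lambda f(s)\,\dint s\,\sigma(\dint u_w),\qquad f(s):=2^d\omega_d\frac{\cos^\rho s}{\sin^{2\rho+1}s}\le Cs^{-2\rho-1},\qquad0<s<\frac\pi2 .
$$
A cap of radius $s$ has $\sigma$-measure $k(s)=\frac{\kappa_{d-1}}{\omega_d}s^\rho(1+O(s^2))$. By~\eqref{eq:constants},
\begin{equation}\label{eq:fk}
f(s)k(s)^2=\rho b_d/s+O(s).
\end{equation}
Let $k(\theta,s)$ be the measure of the intersection of two caps of radius $s$ whose centres enclose the angle $\theta$; it is zero for $s\le\theta/2$. Put
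$$
G(\theta):=\int_0^{\pi/2}f(s)k(\theta,s)\,\dint s\le C\theta^{-\rho}.
$$
If one centre is distributed according to $\sigma$, the average of $k(\theta,s)$ is $k(s)^2$ by Fubini's theorem. So $\int_{\theta>\tau}k(\theta,s)\,\dint\sigma$ equals $k(s)^2+O(\tau^\rho s^\rho)$, and it vanishes for $s\le\tau/2$. Multiplying by $f(s)$, integrating over $s>\tau/2$ and using~\eqref{eq:fk}, we get for $\tau\le1$ that
\begin{equation}\label{eq:G}
\int_{\theta>\tau}G(\theta)\,\dint\sigma=b_d\log(\tau^{-\rho})+O(1).
\end{equation}
For the remaining values $1<\tau\le2\pi$ both sides are bounded, so~\eqref{eq:G} holds as well.

\medskip\noindent
\textit{Step 2: Comparison of $M_\pm$ with $\lambda G$.}
Let the triple be wide, with angle $\theta$, and put $\delta:=\tau/4<\theta/4$. The three numbers $M_-$, $M_+$ and $\lambda G(\theta)$ lie between $\lambda\int f(s)k(\theta,s-\delta)\,\dint s$ and $\lambda\int f(s)k(\theta,s+\delta)\,\dint s$. The difference $k(\theta,s+\delta)-k(\theta,s-\delta)$ vanishes for $s\le\theta/4$. For larger $s$ it is at most $2(k(s+\delta)-k(s-\delta))\le C\delta s^{\rho-1}$. Therefore
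$$
|M_\pm-\lambda G(\theta)|\le C\lambda\tau\theta^{-\rho-1}.
$$
In particular $M_\pm\le C\lambda\theta^{-\rho}\le C$ by~\eqref{eq:tau}, and
$$
e^{M_\pm}=1+\lambda G(\theta)+O\big(\lambda\tau\theta^{-\rho-1}+\lambda^2\theta^{-2\rho}\big).
$$

\medskip\noindent
\textit{Step 3: Integration.}
Fix $\dist(x,y)$, and with it $\tau$. The last error term has $\sigma$-integral $O(\lambda+\lambda^2\tau^{-\rho})=O(\lambda)$ over $\{\theta>\tau\}$. By~\eqref{eq:G}, the average of $e^{M_\pm}$ over the direction of $y$ equals $1+b_d\lambda\log(\tau^{-\rho})+O(\lambda)$. By~\eqref{eq:tau},
$$
L-C-h(x,y)-h(x,z)\le\log(\tau^{-\rho})\le L .
$$
It remains to integrate against $\varphi(x,y)\,\mu(\dint y)$ and to apply Lemma~\ref{lem:tail}.
\end{proof}

\section{Mean and variance of the degree: Proofs}\label{sec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We substitute $s=\sinh t$ in~\eqref{eq:D}. Then $V(t)=\omega_d\int_0^su^\rho(1+u^2)^{-1/2}\,\dint u$, so that $|V(t)-\omega_ds^\rho/\rho|\le Cs^{\rho-1}$ and $V(t)\ge cs^\rho-C$. Also $|\dint t/\dint s-1/s|\le s^{-2}$. Hence the integral in~\eqref{eq:D} differs from
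$$
\int_0^\infty s^{dm-2}e^{-\lambda\omega_ds^\rho/\rho}\,\dint s=\frac1\rho\,\Gamma\Big(\frac{dm-1}\rho\Big)\Big(\frac\rho{\omega_d\lambda}\Big)^{(dm-1)/\rho}
$$
by at most $C\int_0^\infty s^{dm-3}(1+\lambda s^\rho)e^{-c\lambda s^\rho}\dint s=O(\lambda^{-(dm-2)/\rho})$; note that $dm\ge3$ in all summands. The summand with index $m$ is thus of order $\lambda^{-(m-1)/\rho}$. The one with $m=d$ contributes $a_d\lambda^{-1}(1+O(\lambda^{1/\rho}))$, because $(d^2-1)/\rho=d+1$. This proves the first formula.

By the Mecke formula, $\EE N(N-1)=\iint P(y,z)\,\mu(\dint y)\mu(\dint z)$, where $P(y,z)$ is the probability that $y$ and $z$ are both adjacent to $o$ in $\eta\cup\{o,y,z\}$. Put $P'(y,z):=\PP[\eta\in E(o,y)\cap E(o,z)]$.

We have $P\le\PP[\eta\in E_\infty(o,y)\cap E_\infty(o,z)]$. The probability of an intersection is at most the geometric mean of the two probabilities, so~\eqref{eq:tail} gives $\iint P\le\iint P'+C$. For the same reason, and by~\eqref{eq:narrow}, the narrow triples $(y,o,z)$ contribute at most $C/\lambda$ to $\iint P'$, and also to $\iint\varphi(o,y)\varphi(o,z)$. For wide triples we claim that $P\ge P'$ and
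$$
\varphi(o,y)\varphi(o,z)e^{M_-}\le P'(y,z)\le\varphi(o,y)\varphi(o,z)e^{M_+}.
$$
The first claim holds because the caps of $y$ and $z$ are disjoint, so that $z\notin\Delta(o,y)$ and $y\notin\Delta(o,z)$. The upper bound is Lemma~\ref{lem:delete}\,(i) with $A=\Delta(o,z)$ and $A'=\varnothing$. For the lower bound let $A:=S(o,y)\cap S(o,z)$. Then $P'=e^{-M_-}\PP[\eta\setminus A\in E(o,y)\cap E(o,z)]$, and we apply the Harris-FKG inequality and Lemma~\ref{lem:delete}\,(ii).

Now Proposition~\ref{prop:two} and Lemma~\ref{lem:tail} give $\EE N(N-1)=D\Lambda+O(1/\lambda)$. Consequently, $\Var N=b_d\lambda LD^2+O(1/\lambda)$, and we insert the first formula.
\end{proof}

\section{The subcritical phase: Proofs}\label{sec:sub}

In this section $p\Lambda\le1$, so that $p\le C\lambda$ by Theorem~\ref{thm:degree}.

\subsection{Reduction to chains}

Adjacent points need not have an empty witness, since the empty balls through them may all be larger than allowed. We replace such edges by jumps of very small weight. A \textit{large ball} is an open ball with centre in $\cN$ and integer radius $k\ge R-2$. Put
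$$
Q(x,y):=\sum_{m\ge1}\ \sum_{H_1,\dots,H_m}\ \prod_{i=1}^me^{-\mu(H_i)/2},
$$
where the inner sum runs over all sequences of large balls such that any two consecutive members of the list $B_x,H_1,\dots,H_m,B_y$ intersect.

\begin{lemma}\label{lem:jump}
For every $x$ we have $\int Q(x,y)\,\psi(x,y)^{-1}\mu(\dint y)\le\lambda$.
\end{lemma}

\begin{proof}
Fix the radii $k_1,\dots,k_m$, and put $\ell:=4R+2\sum_ik_i\le10\sum_ik_i$. There are at most $Ce^{\rho(2R+k_1)}$ choices for $H_1$, and then at most $Ce^{\rho(k_i+k_{i+1})}$ for $H_{i+1}$. The point $y$ ranges over a set of measure at most $Ce^{\rho(k_m+2R)}$, and $\dist(x,y)\le\ell$. These factors and $\psi^{-1}$ multiply to at most $C^{m+1}e^{3\rho\ell/2}$. Hence the integral is at most $\sum_{m\ge1}\varepsilon^m$, where
\[
\varepsilon:=C\sum_{k\ge R-2}e^{15\rho k}\exp(-c\lambda e^{\rho k})\le C\lambda^{-15}e^{-cL^2}\le\lambda/2.\qedhere
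\]
\end{proof}

A \textit{chain} $\gamma$ of length $n$ is a sequence of distinct points $o=x_0,x_1,\dots,x_n$ in which every step $(x_{i-1},x_i)$ is labelled as an \textit{edge} or as a \textit{jump}. Let $F_\gamma$ be the intersection of the events $E(x_{i-1},x_i)$ over all edges. We define
$$
\wt(\gamma):=p^n\,\PP[\eta\in F_\gamma]\prod_{\text{jumps}}Q(x_{i-1},x_i),\qquad\Psi(\gamma):=\sum_{j<n}\psi(x_n,x_j),
$$
and
$$
Z_n:=\sum_{\text{labels}}\int\wt(\gamma)\,\dint\mu^n,\qquad Y_n:=\sum_{\text{labels}}\int\wt(\gamma)\Psi(\gamma)\,\dint\mu^n .
$$
Then $Z_0=1$, $Y_0=0$ and $Z_1\le pD+\lambda\le2$. All $Z_n$ and $Y_n$ are finite, since $Z_{n+1}\le(\mu(B_o)+\lambda)Z_n$ and $Y_n\le nZ_n$.

\begin{lemma}\label{lem:chains}
We have $\EE|\cC|\le\sum_{n\ge0}Z_n$.
\end{lemma}

\begin{proof}
Call a large ball a \textit{hole} if it contains no point of $\eta^o$. We form a graph whose vertices are the holes and the black points of $\eta^o$. Two points $x,y$ are joined if $\eta^o\in E(x,y)$, a point $x$ and a hole are joined if the hole meets $B_x$, and two holes are joined if they meet.

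Suppose that two black points lie on the boundary of an empty ball of radius $t>R$. This ball contains a hole of radius $\lfloor t\rfloor-1$ whose centre is within distance $1$ of its own, and this hole is joined to both points. So every point of $\cC$ can be reached from $o$ in the graph. Take a shortest path to it. No three vertices of this path are pairwise joined. Therefore no point of $\HH^d$ lies in three holes of the path. For the same reason and by~\eqref{eq:Delta}, the holes of the path do not meet $\Delta(x,y)$ if the points $x$ and $y$ are consecutive vertices of the path.

The points of the path form a chain, whose jumps are the steps that pass through holes. For a fixed chain $\gamma$ and fixed large balls $H_i$ with the two properties just found, independence gives
$$
\PP\big[\eta\in F_\gamma,\ \eta\cap H_i=\varnothing\text{ for all }i\big]\le\PP[\eta\in F_\gamma]\prod_ie^{-\mu(H_i)/2}.
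$$
We sum over the large balls and apply the Mecke formula to the black points $x_1,\dots,x_n$. The points which this formula adds to $\eta$ may be dropped, because all events involved are decreasing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phases}\,(i)}

Let $\gamma$ be a chain of length $n$ ending at $z:=x_n$. We write $\gamma x$ and $\gamma xy$ for its extensions by one and two steps. For every $w\in\HH^d$,
\begin{equation}\label{eq:contract}
\sum_{\text{label of }(z,x)}\int\wt(\gamma x)\,\psi(x,w)\,\mu(\dint x)\le\lambda L^C\wt(\gamma)\,\psi(z,w).
\end{equation}
For an edge this follows from $\wt(\gamma x)\le p\wt(\gamma)\ind_{\{x\in B_z\}}$ and~\eqref{eq:I1}. For a jump it follows from $\psi(x,w)\le\psi(z,w)/\psi(z,x)$ and Lemma~\ref{lem:jump}. Summing over $w=x_0,\dots,x_n$ and then over $\gamma$ gives
\begin{equation}\label{eq:Y}
Y_{n+1}\le\lambda L^C(Z_n+Y_n).
\end{equation}

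By~\eqref{eq:Delta}, the event $F_\gamma$ depends only on the points in $\Gamma:=\bigcup_{j<n}B_{x_j}$. Note that $B_z$ is not among these balls. We split $Z_{n+2}$ into three parts according to the last two steps of $\gamma xy$.

\medskip\noindent
\textit{Case 1: $(x,y)$ is a jump.} By Lemma~\ref{lem:jump} this part is at most $\lambda Z_{n+1}$.

\medskip\noindent
\textit{Case 2: $(x,y)$ is an edge, and $(z,x)$ is a jump or $(y,x,z)$ is wide.}
We apply Lemma~\ref{lem:delete}\,(i) to $E=E(x,y)$, $F=F_{\gamma x}$ and $A'=\Gamma$. We take $A=\Delta(x,z)$ if $(z,x)$ is an edge, and $A=\varnothing$ otherwise. In view of~\eqref{eq:Delta}, this gives
$$
\wt(\gamma xy)\le p\wt(\gamma x)\Big(\varphi(x,y)e^{M_+(y,x,z)}+\mu(\Delta(x,y)\cap\Gamma)\Big).
$$
By Proposition~\ref{prop:two} and~\eqref{eq:I2}, the integral over $y$ is at most
$$
\wt(\gamma x)\Big(p\Lambda+C\lambda+L^C\sum_{j<n}\psi(x,x_j)\Big).
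$$
By~\eqref{eq:contract}, this part is at most $(p\Lambda+C\lambda)Z_{n+1}+\lambda L^CY_n$.

\medskip\noindent
\textit{Case 3: both steps are edges and $(y,x,z)$ is narrow.}
We may assume that $x\in B_z$ and $y\in B_x$. Lemma~\ref{lem:delete}\,(i) with $E=E(z,x)\cap E(x,y)$, $F=F_\gamma$, $A=\varnothing$ and $A'=\Gamma$ gives
$$
\wt(\gamma xy)\le p^2\wt(\gamma)\Big(\sqrt{\varphi(z,x)\varphi(x,y)}+\mu(\Delta(z,x)\cap\Gamma)+\mu(\Delta(x,y)\cap\Gamma)\Big).
$$
We integrate the three terms in the bracket, first over $y$ and then over $x$. The first yields at most $C/\lambda$, by~\eqref{eq:narrow} and~\eqref{eq:tail}. In the second, the admissible points $y$ have measure at most $CL^4h(z,x)$ by~\eqref{eq:narrow} and~\eqref{eq:polar}, so~\eqref{eq:I2} bounds the result by $\lambda^{-1}L^C\Psi(\gamma)$. The third obeys the same bound, by~\eqref{eq:I2} followed by~\eqref{eq:I1}. Since $p\le C\lambda$, this part is at most $C\lambda Z_n+\lambda L^CY_n$.

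\medskip
Altogether,
\begin{equation}\label{eq:Z}
Z_{n+2}\le(p\Lambda+C\lambda)Z_{n+1}+C\lambda Z_n+\lambda L^CY_n .
\end{equation}
Fix $m$, and let $Z$ and $Y$ be the sums of $Z_n$ and $Y_n$ over $0\le n\le m$. From~\eqref{eq:Y} we get $Y\le\lambda L^CZ$. Then~\eqref{eq:Z} gives $Z\le3+(p\Lambda+C_1\lambda)Z$ with a constant $C_1=C_1(d)$. If $p\Lambda\le1-2C_1\lambda$, it follows that $Z\le6/(1-p\Lambda)$. Letting $m\to\infty$ and using Lemma~\ref{lem:chains} proves the claim for every $C_*\ge2C_1$. \hfill$\Box$

\section{The supercritical phase: Proofs}\label{sec:super}

In this section $p\Lambda\le2$, so that again $p\le C\lambda$. We explore a part of $\cC$ one point at a time, and show that a weighted count of the points waiting to be explored has positive drift.

\subsection{The exploration}

The \textit{flower} $\Phi(x)\subset B_x$ of a point $x\in\eta^o$ is the union of the closures of all balls through $x$ that have radius at most $R$ and contain no point of $\eta^o$. Shrinking shows that a point $y\ne x$ belongs to $\Phi(x)$ if and only if $\eta^o\in E(x,y)$.

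After $n\ge1$ steps we have a set $X_n$ of \textit{explored} points. We put $\Phi_n:=\bigcup_{x\in X_n}\Phi(x)$, and call the points of the finite set $\Pi_n:=\eta^o\cap\Phi_n$ \textit{known}. Known black points that are not explored are \textit{active}. We start from $\Pi_0:=\{o\}$ and explore $o$ in the first step. Every later step explores an active point. If $x$ is explored in step $n+1$, the points of $\Pi_{n+1}\setminus\Pi_n$ are called \textit{new}. They are \textit{siblings} of each other, $x$ is their \textit{parent}, and the black ones are the \textit{children} of $x$. All known black points belong to $\cC$.

To an active point $y$ with parent $x$ we attach four quantities, where $w$ runs over $\Pi_n$:
\begin{align*}
\Psi_1(y)&:=\psi(y,x)+\sum_{w\text{ white sibling of }y}\chi(y,w),&
\Psi_2(y)&:=\sum_{w\text{ white sibling of }y}\psi(y,w),\\
\Psi_3(y)&:=\sum_{w\text{ white, not a sibling of }y}\psi(y,w),&
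\Psi_4(y)&:=\sum_{w\text{ black},\ w\ne x,y}\psi(y,w).
\end{align*}
The first two do not change after the discovery of $y$. With a constant $K\ge1$ to be chosen, define
$$
W_n(y):=1-K\Psi_1(y)-\lambda^{1/2}\Psi_2(y)-\lambda^{-1/8}\Psi_3(y)-\lambda^{-1/4}\Psi_4(y),\qquad U_n:=\sum_{y\text{ active}}W_n(y).
$$
If $U_n\le0$, the exploration stops and nothing changes any more. Otherwise step $n+1$ explores the active point of largest weight $W_n$, with ties broken by a fixed measurable order on $\HH^d$. This weight is positive. Let $\cF_n$ be the $\sigma$-field generated by the coloured set $\Pi_n$.

\begin{lemma}[Markov property]\label{lem:markov}
The first $n$ steps are $\cF_n$-measurable. Given $\cF_n$, the coloured configuration $\eta^o$ is distributed as $\Pi_n\cup(\eta'\setminus\Phi_n)$, where $\eta'$ is an independent coloured copy of $\eta$.
\end{lemma}

\begin{proof}
The exploration can be run with any locally finite coloured configuration $\zeta$ in place of $\eta$. Fix a direction at an explored point $x$, and consider the largest empty ball through $x$ of radius at most $R$ with centre in this direction. Either its radius is $R$, or a second point of the configuration lies on its boundary, and hence inside all larger balls of the family. So this ball is not affected by changes outside $\Phi(x)$. By induction, every configuration that agrees with $\zeta$ on $\Phi_n(\zeta)$ produces the same first $n$ steps. This proves the first claim.

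It also shows that, for a finite coloured set $\xi$, we have $\eta\cap\Phi_n(\eta)=\xi$ if and only if $\xi\subset\eta\cap\Phi_n(\xi)$ and $(\eta\setminus\xi)\cap\Phi_n(\xi)=\varnothing$. Let $\bar\mu$ be the intensity measure of the coloured process. For measurable $f\ge0$, the Mecke formula now gives
$$
\EE f(\eta\cap\Phi_n,\eta\setminus\Phi_n)=\sum_{j\ge0}\frac1{j!}\int\ind_{\{\xi\subset\Phi_n(\xi)\}}\,e^{-\mu(\Phi_n(\xi))}\,\EE f(\xi,\eta'\setminus\Phi_n(\xi))\,\bar\mu^j(\dint\xi),
$$
which is the second claim.
\end{proof}

\subsection{One step of the exploration}

Fix $n\ge1$, condition on $\cF_n$ and assume that $U_n>0$. Let $x$ be the point explored next and $z$ its parent. We write $\Psi_i$ for $\Psi_i(x)$ and put $\Psi:=\Psi_1+\Psi_2+\Psi_3+\Psi_4$, so that
\begin{equation}\label{eq:total}
\sum_{w\in\Pi_n\setminus\{x\}}\psi(x,w)\le\Psi .
\end{equation}
By Lemma~\ref{lem:markov} and the Mecke formula, the new points have intensity measure $q(y)\mu(\dint y)$, where
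$$
q(y):=\ind_{\{y\notin\Phi_n\}}\,\PP[\Pi_n\cup(\eta'\setminus\Phi_n)\in E(x,y)]\le\ind_{\{y\in B_x\}}
$$
and the probability refers to $\eta'$. Since $E(x,y)$ is decreasing, the ordered pairs $(y,w)$ of distinct new points have intensity at most $q(y)\ind_{\{w\in B_x\}}$ with respect to $\mu^2$. The new points are black independently with probability $p$.

\begin{lemma}\label{lem:offspring}
There is a constant $C_2=C_2(d)$, not depending on $K$, such that
\begin{align}
p\int q(y)\,\mu(\dint y)&\ge p\Lambda-C\lambda-C_2\Psi_1-L^C(\Psi_3+\Psi_4),\label{eq:lower}\\
p\int q(y)h(x,y)\,\mu(\dint y)&\le C+L^C\Psi .\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
The pair $x,z$ has an empty witness. It lies in $\Phi(z)$ and contains $S(x,z)$, so $S(x,z)\subset\Phi_n$. Let $A:=S(x,y)\cap S(x,z)$ if $(y,x,z)$ is wide, and $A:=\varnothing$ otherwise. Then $A\subset\Phi_n$ and $\mu(A)=M_-(y,x,z)$. For $y\notin\Phi_n$, Lemma~\ref{lem:delete}\,(ii) gives
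$$
q(y)\ge\PP[\Pi_n\cup(\eta'\setminus A)\in E(x,y)]=e^{M_-}\,\PP[\Pi_n\cup\eta'\in E(x,y)].
$$
Since $M_-\le C$, we obtain for all $y\neq x$ that
$$
q(y)\ge\varphi(x,y)e^{M_-}-C\big(\varphi(x,y)-\PP[\Pi_n\cup\eta'\in E(x,y)]\big)-C\varphi(x,y)\ind_{\{y\in\Phi_n\}}.
$$
The integrals of the first two terms are estimated by Proposition~\ref{prop:two} and~\eqref{eq:obstacle}. For the third, note that the open balls defining $\Phi(z)$ do not contain $x$. Lemma~\ref{lem:sandwich}\,(ii) therefore gives $\Phi(z)\setminus\{x\}\subset T(x,z)$. By~\eqref{eq:T} and~\eqref{eq:tail}, the integral of $\varphi(x,\cdot)$ over $\Phi(z)$ is at most $Ch(x,z)$. For every other explored point $w$, the integral over $\Phi(w)$ is at most $\mu(B_x\cap B_w)$, which is bounded in~\eqref{eq:I3}. Thus
$$
p\int q\,\dint\mu\ge p\Lambda-C\lambda h(x,z)-C\sum_{w\in\Pi_n\setminus\{x\}}\chi(x,w)-L^C\sum_{w\in X_n\setminus\{z\}}\psi(x,w).
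$$
This implies~\eqref{eq:lower}, because $\lambda h=\lambda+\psi$ and $\chi\le\psi$.

Lemma~\ref{lem:delete}\,(i) with $A=\varnothing$ and $A'=\Phi_n$ gives $q(y)\le\varphi(x,y)+\sum_{w\in X_n}\mu(\Delta(x,y)\cap B_w)$. Now~\eqref{eq:upper} follows from~\eqref{eq:tail}, \eqref{eq:I2} and~\eqref{eq:total}.
\end{proof}

From now on we take $K:=C_2+1$.

\begin{lemma}[Drift]\label{lem:drift}
There are finite constants $C_3=C_3(d)$ and $C_4=C_4(d,\lambda)$ such that, for $n\ge1$ and on the event $\{U_n>0\}$,
$$
\EE[U_{n+1}-U_n\mid\cF_n]\ge p\Lambda-1-C_3\lambda,\qquad\EE[(U_{n+1}-U_n)^2\mid\cF_n]\le C_4 .
$$
\end{lemma}

\begin{proof}
In the step from $U_n$ to $U_{n+1}$ the weight of $x$ is removed, the weights of its children are added, and the weights of the other active points decrease. In this proof, expectations are conditional on $\cF_n$ and sums over $y$ run over the children of $x$. The expected number of children is bounded from below in~\eqref{eq:lower}.

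Let $w$ be a sibling of a child $y$. Since $w\in\Phi(x)$, Lemma~\ref{lem:sandwich}\,(ii) with base point $y$ shows that $w\in T(y,x)$. Since the pair $x,y$ has an empty witness, $w\notin S(y,x)$. Hence~\eqref{eq:shell} and~\eqref{eq:upper} give
$$
\EE\sum_y\Psi_1(y)\le C\lambda p\int q(y)h(x,y)\,\mu(\dint y)\le C\lambda+\lambda L^C\Psi .
$$
Two applications of~\eqref{eq:I1} show that the integral of $\psi$ over $B_x\times B_x$ with respect to $\mu^2$ is at most $L^C$. This bounds the contribution of siblings to $\Psi_2(y)$ and $\Psi_4(y)$. The contribution of points known earlier is bounded by~\eqref{eq:I1} and~\eqref{eq:total}. Every new black point comes with a factor $p\le C\lambda$, so
$$
\EE\sum_y\Psi_2(y)\le\lambda L^C,\qquad\EE\sum_y\big(\Psi_3(y)+\Psi_4(y)\big)\le\lambda^2L^C+\lambda L^C\Psi .
$$
Finally, let $x'\ne x$ be active at time $n$. By~\eqref{eq:I1}, the expected increase of $\Psi_3(x')$ is at most $L^C\psi(x,x')$, and that of $\Psi_4(x')$ is at most $\lambda L^C\psi(x,x')$. These points $x'$ are black and different from $z$, so the sum of $\psi(x,x')$ over them is at most $\Psi_4$.

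Adding everything up, we find that
\begin{align*}
\EE[U_{n+1}-U_n]\ge p\Lambda-1-C\lambda&+\Psi_1+\lambda^{1/2}\Psi_2+(\lambda^{-1/8}-L^C)\Psi_3\\
&+(\lambda^{-1/4}-\lambda^{-1/8}L^C)\Psi_4-\lambda^{3/4}L^C\Psi .
\end{align*}
For small $\lambda$ the total coefficient of each $\Psi_i$ is positive. This proves the first bound.

Since $0<W_n(x)\le1$, we have $\Psi\le\lambda^{-1/2}$. A new point $w'$ lies in $B_x$, so the triangle inequality and~\eqref{eq:total} give $\sum_{w\in\Pi_n}\psi(w',w)\le e^{\rho R}(1+\lambda^{-1/2})$. If there are $\nu$ new points, $|U_{n+1}-U_n|$ is therefore at most $(1+\nu)^2$ times a constant depending on $d$ and $\lambda$. By Lemma~\ref{lem:markov}, $\nu$ is dominated by a Poisson variable with mean $\mu(B_o)$. The second bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phases}\,(ii)}

Put $C_*:=\max(2C_1,C_3+1)$. By monotonicity in $p$ we may assume that $p\Lambda=1+C_*\lambda$. Then the drift in Lemma~\ref{lem:drift} is at least $\lambda$.

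With positive probability, $B_o$ contains exactly one point of $\eta$, and this point is black and at distance more than $2r$ from $o$. It is then a child of $o$, and $U_1\ge1-K\lambda>0$. On $\{U_n>0\}$ the event $U_{n+1}\ge U_n+\lambda$ has positive conditional probability, since the conditional mean of the increment is at least $\lambda$. Hence for every $a>0$ there is an $n$ with $\PP[U_n>a]>0$.

Work on the event $\{U_n>a\}$, and consider the martingale
$$
\xi_k:=\sum_{i=n}^{n+k-1}\big(U_{i+1}-\EE[U_{i+1}\mid\cF_i]\big),\qquad k\ge0 .
$$
By Lemma~\ref{lem:drift}, $\EE[\xi_k^2\mid\cF_n]\le C_4k$. If the exploration stops at time $n+k$, then $\xi_k\le-a-\lambda k$. We apply Doob's inequality to each range $2^j\le k<2^{j+1}$. It shows that the conditional probability of ever stopping is at most
$$
\sum_{j\ge0}\frac{C_4\,2^{j+1}}{(a+\lambda2^j)^2},
$$
which is smaller than $1$ for large $a$. So with positive probability the exploration never stops. It then explores infinitely many distinct points of $\cC$. \hfill$\Box$

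\end{document}
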